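# Complete classification of linear superpositions of two solutions: BKP and dispersionless BKP hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs of solutions of the BKP hierarchy that can be linearly superposed, in the sense that the product of their tau functions is again a tau function. No decomposition or other ansatz is assumed. There are exactly three families. The first consists of the KdV pairs found by Hao and Lou. The second is a new superposition rule, governed by the modified KdV hierarchy, whose terms in general solve no KdV equation of their type. The third consists of constant backgrounds. The new rule yields regular multi-soliton superpositions, including one with three terms. For the dispersionless hierarchy, exactly the first and third families remain.

## 1. Introduction

Much of linear wave theory rests on the fact that solutions can be added. In a nonlinear equation the cross terms prevent this unless they happen to cancel, as they do for certain shifted periodic waves [1]. Hao and Lou [2] found a much larger supply of cancellations in the potential BKP (PBKP) equation

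$$w_{xt}=5w_{yy}-(w_{xxxxx}+15w_xw_{xxx}+15w_x^3-15w_xw_y-5w_{xxy})_x. \tag{1}$$

Suppose that $w$ solves the two KdV flows

$$w_y=(\Phi+c)w_x,\qquad w_t=(9\Phi^2+15c\Phi+5c^2)w_x,\qquad \Phi=\partial_x^2+4w_x-2\partial_x^{-1}w_{xx}, \tag{2}$$

and that $w'$ solves the same flows with $-c$ in place of $c$. Then $w$, $w'$ and $w+w'$ all solve (1). Throughout, a prime labels the second solution and never denotes a derivative.

Hao and Lou verified this rule up to the ninth-order equation and conjectured it for the whole hierarchy. They later extended it to inhomogeneous and variable-coefficient KdV flows [3,4]. That a single KdV solution solves the whole BKP hierarchy is a theorem of Alexandrov [5]. A geometric relative of the rule is Mumford's description of hyperelliptic Prym varieties as products of two Jacobians [6].

In [2–4] the terms are always taken from a list of decomposition solutions, and the uniqueness statement of [2] requires them to be unrelated. It therefore remained unknown which solutions of BKP can be added. We answer this question for the hierarchy and find that the known list is incomplete. If $P,Q$ are the two tau functions of any solution of the modified KdV (mKdV) hierarchy, then $P+Q$, $P-Q$ and their product are BKP tau functions. Apart from constant backgrounds, we prove that this rule and the KdV rule are the only ones.

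Section 2 recalls the PBKP hierarchy in Miwa's form and fixes the meaning of superposition. Section 3 constructs the three families. Section 4 proves that they are exhaustive and discusses the question, raised in [2], of superposing three or more solutions. Section 5 treats the dispersionless hierarchy, and Section 6 contains the conclusions.

## 2. PBKP hierarchy via Miwa's equation

Let $\mathbf t=(t_1,t_3,t_5,\dots)$, with $x=t_1$, $y=t_3$ and $t=t_5/9$. Tau functions are nonzero elements of $\mathbb C[[\mathbf t]]$, so analytic ones are included. We compute in the fraction field $\mathbb K$ of this ring.

Put $\zeta=1/z$, $[\zeta]=(\zeta,\zeta^3/3,\zeta^5/5,\dots)$ and $f^{[i]}=f(\mathbf t-2[\zeta_i])$. Shifts of a tau function are written $\tau_i$, $\tau_{ij}$, $\tau_{123}$. On a series in $z$, the subscript $i$ means evaluation at $z_i$.

If $f^{[i]}=f$, then $f$ is constant. If $f^{[i]}/f$ is independent of $\mathbf t$, then $f=C\exp\sum c_nt_n$, and we call $f$ *trivial*.

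Define

$$E_{ij}=\frac{z_i+z_j}{z_i-z_j},\qquad T_0=\tau\tau_{123},\qquad T_1=\tau_1\tau_{23},\qquad m_1=E_{12}E_{13},$$

and obtain $T_2,T_3,m_2,m_3$ by cyclic permutation. Then $m_1+m_2+m_3=1$. By a theorem of Shigyo [7], $\tau$ solves the bilinear BKP hierarchy [8] if and only if it satisfies Miwa's equation [9]

$$T_0=m_1T_1+m_2T_2+m_3T_3. \tag{3}$$

The field $w=2(\ln\tau)_x$ then solves (1) and the higher PBKP equations. We write $u=w_x$. A trivial factor in $\tau$ only adds a constant to $w$.

We call two BKP tau functions $\tau,\tau'$ *superposable* if $\tau\tau'$ is a BKP tau function. This means that $w$ and $w'$ are added together with their nonlocal terms, such as $\partial_x^{-1}w_{yy}=2(\ln\tau)_{yy}$.

If one knows only that $w+w'$ is a solution, its tau function is $\tau\tau'$ times a factor independent of $x$. That factor is trivial whenever the second derivatives of the logarithms of the three tau functions vanish as $x\to-\infty$.

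Set

$$\varphi=\frac{\tau(\mathbf t-2[\zeta])}{\tau},\qquad v=\frac{\varphi_x}{\varphi}=-u\zeta+u_x\zeta^2+\cdots,\qquad X=X_{12}=\frac{\tau\tau_{12}}{\tau_1\tau_2}=\frac{\varphi_1^{[2]}}{\varphi_1}.$$

The coefficient of $\zeta_3$ in (3) is the differential Fay identity [10],

$$X_x+(z_1+z_2+v_1+v_2)X=E_{12}(z_1-z_2+v_1-v_2). \tag{4}$$

**Proposition 1.** For given $v$, equation (4) has at most one solution in $\mathbb K[[\zeta_1,\zeta_2]]$. Hence $v$ determines $\tau$ up to a trivial factor, and $\tau$ is trivial if and only if $v=0$.

**Proof.** The difference $Y$ of two solutions satisfies $(\zeta_1+\zeta_2)Y=-\zeta_1\zeta_2\,(Y_x+(v_1+v_2)Y)$. Comparing lowest total degrees gives $Y=0$. The ratio of two tau functions with the same $X$ has constant $\varphi$, so it is trivial. ∎

## 3. Special linear superpositions of the PBKP hierarchy

### 3.1 KdV superpositions

For $\rho\in\mathbb C$ put $\lambda=z-\rho\zeta$. Let $\mathcal K_\rho$ be the set of nonzero solutions of

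$$L_\lambda\equiv(\lambda_2-\lambda_3)T_1+(\lambda_3-\lambda_1)T_2+(\lambda_1-\lambda_2)T_3=0. \tag{5}$$

With the same notation for $z$ and $\zeta$, this reads $L_z=\rho L_\zeta$.

For $\rho=0$, equation (5) is the three-term Fay identity, which is equivalent to the KP hierarchy [7,11]. Thus $\mathcal K_0$ consists of the KdV tau functions evaluated at $\mathbf t/2$.

For general $\rho$, define a triangular change of times by

$$\sum\tilde t_nk^n=\sum t_n(k_+^n+k_-^n),\qquad k_++k_-=k,\qquad k_+k_-=-\rho.$$

Since $(z+k_+)(z+k_-)=z(\lambda+k)$, it carries the shift by $2[1/z]$ to the shift by $2[1/\lambda]$. So $\mathcal K_\rho$ is $\mathcal K_0$ written in the times $\tilde{\mathbf t}$, and its first flows are (2) with $c=3\rho$.

The next statement is the rule of [2] in tau-function form. We include it because the classification needs it, and we claim no novelty for it.

**Proposition 2.** Every element of $\mathcal K_\rho$ is a BKP tau function, and is superposable with every element of $\mathcal K_{-\rho}$.

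**Proof.** Comparing coefficients, separately for $\lambda=z$ and $\lambda=\zeta$, gives the identity

$$(\lambda_1-\lambda_2)T_0-(\lambda_1+\lambda_3)T_1+(\lambda_2+\lambda_3)T_2=(\lambda_1-\lambda_2)\Big(T_0-\sum m_iT_i\Big)+m_3L_\lambda. \tag{6}$$

Its left side is $L_\lambda$ taken at $\mathbf t-2[\zeta_3]$ with $z_3$ replaced by $-z_3$. Hence (5) implies (3).

For two solutions of (3) we have

$$\sum m_iT_iT_i'-T_0T_0'=\frac{z_1z_2z_3E_{12}E_{23}E_{31}}{(z_1-z_2)(z_2-z_3)(z_3-z_1)}\,(L_zL'_\zeta+L_\zeta L'_z).$$

Indeed, both sides are symmetric bilinear forms in $(T_1,T_2,T_3)$ and $(T_1',T_2',T_3')$ that annihilate $(1,1,1)$, and they agree on the diagonal at the three coordinate vectors. The right side vanishes if $L_z=\rho L_\zeta$ and $L_z'=-\rho L_\zeta'$. ∎

### 3.2 Modified KdV superpositions

An *mKdV pair* is a pair of nonzero series satisfying

$$(z_1-z_2)QP_{12}=z_1Q_1P_2-z_2Q_2P_1,\qquad (z_1-z_2)PQ_{12}=z_1P_1Q_2-z_2P_2Q_1.$$

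These are the addition formulae of the modified KP hierarchy [7] for a chain of period two without even times. So $P,Q$ are the mKdV tau functions evaluated at $\mathbf t/2$. The sum and difference of the two equations are

$$QP_{12}+PQ_{12}=Q_1P_2+Q_2P_1,\qquad QP_{12}-PQ_{12}=E_{12}(Q_1P_2-Q_2P_1). \tag{7}$$

**Proposition 3.** If $(P,Q)$ is an mKdV pair and $Q/P$ is not constant, then $P+Q$ and $P-Q$ are superposable BKP tau functions.

**Proof.** We use a known property of the discrete Moutard equation [12]. Suppose that $r=B/A$ is not constant and that

$$BA_{12}-AB_{12}=E_{12}(B_1A_2-B_2A_1). \tag{8}$$

Then every nonzero linear combination of $A$ and $B$ solves (3).

To see this, note that (8) is invariant under $GL_2(\mathbb C)$, so it suffices to treat $A$. With $X_{ij}$ formed from $A$, equation (8) reads $X_{12}(r_{12}-r)=E_{12}(r_2-r_1)$. Shift this equation in direction 3, shift its analogue for the pair $(2,3)$ in direction 1, and eliminate $r_{123}$. The result is

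$$\frac{A^2A_{123}}{A_1A_2A_3}(r_1-r_3)=E_{12}X_{13}X_{23}(r_{23}-r_{13})-E_{23}X_{12}X_{13}(r_{13}-r_{12}).$$

By (8), the right side equals $(r_1-r_3)(m_1X_{23}+m_2X_{13}+m_3X_{12})$. This is (3).

Now the second equation of (7) is (8) for $(P,Q)$. The product of the two equations (7) is (8) for $(P^2,Q^2)$. Hence $P+Q$, $P-Q$ and $P^2-Q^2$ all solve (3). ∎

In terms of fields, put $W=2(\ln P)_x$ and $\psi=Q/P$. Then $W$ solves (2) with $c=0$, and $\psi_{xx}+W_x\psi=0$. The function $\phi=\ln\psi$ solves the potential mKdV equation $\phi_y=\phi_{xxx}-2\phi_x^3$. The rule says that

$$w^\pm=W+2\big(\ln(1\pm\psi)\big)_x\qquad\text{and}\qquad w^++w^-$$

are all PBKP solutions. The family depends on an arbitrary function of $x$, namely the mKdV initial value.

**Example 1.** *Regular $N$-soliton superpositions.* For distinct $k_j>0$ put

$$Y_j=\exp\Big(\sum_nk_j^nt_n+\theta_j\Big),\qquad C_{ij}=\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2.$$

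Let $\mathcal E$ and $\mathcal O$ be the parts of even and odd degree of

$$\sum_{S\subset\{1,\dots,N\}}\ \prod_{i<j\in S}C_{ij}\prod_{j\in S}Y_j.$$

Then $(\mathcal E+\mathcal O,\ \mathcal E-\mathcal O)$ is the $N$-soliton mKdV pair [13]. Equations (7) allow $Q$ to be multiplied by a constant, so

$$\tau^\pm=\mathcal E+\gamma^{\pm1}\mathcal O$$

are superposable for every $\gamma\neq0,\pm1$. For $\gamma>0$ and real phases, both terms and their sum are real and nonsingular.

For $N=2$ the cancellation can be seen directly. The cross term of (1) is $15(uR'+u'R)_x$, where $R=w_y-w_{xxx}-3w_x^2$. Here

$$\frac{R^\pm}{u^\pm}=\pm\frac{3k_1k_2(k_1-k_2)^2(\gamma-\gamma^{-1})\,Y_1Y_2}{k_1^2Y_1+k_2^2Y_2+\big[(\gamma+\gamma^{-1})(k_1-k_2)^2+C_{12}(k_2^2Y_1+k_1^2Y_2)\big]Y_1Y_2}.$$

The two ratios are opposite, so the cross term vanishes. They are not constant, so neither term satisfies (2) for any $c$.

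### 3.3 Gaussian superpositions

Let $p(z)=z+O(\zeta)$ be an odd series with constant coefficients. The logarithm of

$$X=E_{12}\,\frac{p_1-p_2}{p_1+p_2}$$

is symmetric and odd in each $\zeta_i$. It therefore defines a function $\tau[p]$ whose logarithm is a quadratic form in $\mathbf t$. For this function, (3) reduces to $\sum m_i=1$ with $p$ in place of $z$. So $\tau[p]$ is a BKP tau function, and it has $v=p-z$.

**Proposition 4.** Let $U,\kappa\in\mathbb C$, and define $b=z+O(\zeta)$ by $z=b+U/b$. Then

$$\tau[b+\kappa/b]\;\tau[b-\kappa/b]=\tau[b-U/b].$$

The two factors have $u=U-\kappa$ and $u'=U+\kappa$.

**Proof.** For $p=b+\kappa/b$ one has

$$X=\frac{b_1b_2+U}{b_1b_2-U}\cdot\frac{b_1b_2-\kappa}{b_1b_2+\kappa}.$$

The product of these expressions for $\kappa$ and $-\kappa$ is the expression for $\kappa=-U$. Also $v=(\kappa-U)/b$. ∎

## 4. Classification of the linear superpositions of the PBKP hierarchy

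The main result is the following.

**Proposition 5.** Two nontrivial BKP tau functions $\tau,\tau'$ are superposable if and only if, up to trivial factors, one of the following holds:

1. $\tau\in\mathcal K_\rho$ and $\tau'\in\mathcal K_{-\rho}$ for some $\rho\in\mathbb C$;
2. $\tau=P+Q$ and $\tau'=P-Q$ for an mKdV pair $(P,Q)$;
3. $\tau,\tau'$ are the two factors in Proposition 4.

Sufficiency is Propositions 2–4; an mKdV pair with constant ratio is trivial by (7). Sections 4.1 and 4.2 prove necessity.

### 4.1 Determining equations

Define $a$ and $G$ by

$$a=\frac{v_1-v_2}{z_1-z_2},\qquad X-1=\frac{2a}{1+G}.$$

Equation (4) can be written as

$$X_x/X+v_1+v_2=(z_1+z_2)\big[(1+a)/X-1\big].$$

Its left side is additive under multiplication of tau functions. So superposability gives $(X-1)(X'-1)=a(X'-1)+a'(X-1)$, that is,

$$G+G'=0. \tag{9}$$

Suppose that $v$ starts at order $\zeta^n$. The lowest-degree terms of (4) show that the part of $G$ of degree zero is

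$$\zeta_1\zeta_2\,\frac{\zeta_1^{n-1}-\zeta_2^{n-1}}{\zeta_1^{n+1}-\zeta_2^{n+1}}.$$

For positive $\zeta_1\ne\zeta_2$ this is positive unless $n=1$. Hence (9) forces $n=n'=1$, which means $uu'\ne0$.

It follows that $G$ is a symmetric power series divisible by $\zeta_1\zeta_2$. Writing $z$ for $z_1$, expand

$$G=g\zeta_2+G_{(2)}\zeta_2^2+G_{(3)}\zeta_2^3+\cdots,\qquad g=\rho\zeta+O(\zeta^2),\qquad \rho\in\mathbb K.$$

Put $\ell=u_x/u$ and $b=-u/v=z+\ell+O(\zeta)$. From $X=1-2v\zeta_2+2(v_x+v^2)\zeta_2^2+\cdots$ we obtain the equivalent Riccati equations

$$v_x+v^2+(z-g)v+u=0,\qquad b_x=-b^2+(z-g+\ell)b-u. \tag{10}$$

By means of (10), equation (4) is equivalent to

$$\frac{G_x}{1+G}=g_1-z_2G+J\,\frac{b_1}{b_2-b_1},\qquad J=g_1-g_2+(z_1-z_2)G. \tag{11}$$

Here $b_1/(b_2-b_1)=b\zeta_2+b(b-\ell)\zeta_2^2+\cdots$. The first two orders of (11) give

$$G_{(2)}=-g_x,\qquad G_{(3)}=g_{xx}+gg_x+bH,\qquad H\equiv g_x+zg-\rho.$$

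By the symmetry of $G$, we get $g=\rho\zeta-\rho_x\zeta^2+\cdots$. Therefore

$$J=H\zeta_2-(H_x+gg_x+bH)\zeta_2^2+\cdots.$$

For the second solution, $G$, $g$, $J$ and $H$ change sign. Introduce

$$d=b-b',\qquad s=\tfrac12(b+b'),\qquad e=d+2g,$$

$$\delta=\ell-\ell',\qquad \mu=\tfrac12(\ell+\ell'),\qquad D=u-u',\qquad U=\tfrac12(u+u').$$

Note that $D_x=\mu D+\delta U$ and $U_x=\mu U+\delta D/4$. The two Riccati equations for $b,b'$ become

$$d_x=(\delta-d)s+\mu d-(es-zd+D), \tag{12}$$

$$s_x=-s(s-z-\mu)+\tfrac14(\delta-e)d-U. \tag{13}$$

Adding the two copies of (11) gives

$$-\frac{2GG_x}{1-G^2}=J\Big(\frac{b_1}{b_2-b_1}-\frac{b_1'}{b_2'-b_1'}\Big).$$

Its coefficients of $\zeta_2^2$ and $\zeta_2^3$ are

$$2gg_x+dH=0, \tag{14}$$

$$2(gg_x)_x=-d\,(H_x+gg_x+bH)+H(2sd-\delta s-\mu d).$$

Use (14) and its derivative to eliminate $gg_x$ from the second equation. This gives $H[d_x-(\delta-d)s-\mu d]=0$. By (12),

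$$H\,(es-zd+D)=0. \tag{15}$$

These are identities in the field $\mathbb K((\zeta))$, so one of the two factors vanishes.

### 4.2 Solution of the determining equations

**Case 1. $H=0$.** By (14), $g_x=0$. Hence $g=\rho\zeta$ and $\rho_x=0$. Now $G=\rho\zeta_1\zeta_2$ solves (11), and by Proposition 1 it is the true $G$. With $\lambda=z-\rho\zeta$, this says

$$(\lambda_1-\lambda_2)(X_{12}-1)=2(v_1-v_2).$$

Summing cyclically gives $L_z=\rho L_\zeta$.

It remains to show that $\rho$ is constant. Take the last equation at $\mathbf t-2[\zeta_3]$, with $z_3$ replaced by $-z_3$. By (3) and (6), it becomes $L_z=\rho^{[3]}L_\zeta$. Since $X-1=2u\zeta_1\zeta_2+\cdots$, we have $L_\zeta\ne0$. So $\rho^{[3]}=\rho$, and $\rho$ is constant.

The same argument applies to $\tau'$ with $-\rho$. This is family 1.

In the remaining cases $H\neq0$, so (15) and (12) give

$$es=zd-D,\qquad d_x=(\delta-d)s+\mu d. \tag{16}$$

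**Case 2. $H\ne0$ and $\delta=0$.** Here $d_x=(\mu-s)d$. Since $s=z+O(1)$, this forces $d=0$. Then $g_x=0$ by (14), and $2gs=-D$ by (16).

Moreover $g\ne0$, because $H\neq0$. Hence $s_x/s=D_x/D=\mu$. The left side is $O(\zeta)$, so $\mu=0$.

Thus $u$, $u'$ and $b=b'=s$ do not depend on $x$, and (13) gives $z=b+U/b$. As $v_x=0$, the series $X_x$ solves the homogeneous form of (4) and therefore vanishes. Since $(\ln X)_x=v_1^{[2]}-v_1$, the coefficients of $v$ are constants.

Finally, $z+v=b+\kappa/b$ and $z+v'=b-\kappa/b$, with $\kappa=-D/2$. By Proposition 1, this is family 3.

From now on $\delta\ne0$, so $e=\delta+O(\zeta)$ is nonzero. Put $\varepsilon=\delta-e$. The constant term of the first equation of (16) gives $2\rho=-D-\mu\delta$. Equation (14) can be written as $eg_x=-d(zg-\rho)$. Combining these two facts with (16), we find

$$\delta_x+D-\varepsilon_x=\varepsilon\,(s-\mu d/e). \tag{17}$$

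Now differentiate $es-zd+D=0$, using (13), (16) and (17). The result factors:

$$\varepsilon\,\big[s(s-z)+\tfrac14de+U-\mu sd/e\big]=0. \tag{18}$$

**Case 3. $H\neq0$, $\delta\ne0$ and $\varepsilon=0$.** Since $\delta\neq0$, we have $D\neq0$. Put

$$\alpha=b'/b,\qquad \eta=u/D,\qquad h=\delta/2,\qquad \nu=\alpha(z+h)-(z-h).$$

The first equation of (16) says $v=\eta\nu$. From (10) and $e=\delta$ we get $\alpha_x=(v'-v)\alpha$. Therefore

$$\eta\alpha_x=(\eta-1-\eta\alpha)v,\qquad \eta_x=-2h\eta(\eta-1).$$

Write $E=E_{12}$ and $\Omega=E(\alpha_1-\alpha_2)+\alpha_1\alpha_2-1$. Substitute $X=1+\eta\Omega$ into (4). The left side minus the right side is

$$\begin{aligned}&\eta^2\big[\nu_1(E-1)(1-\alpha_2)-\nu_2(E+1)(1-\alpha_1)-2h\Omega\big]\\&-\eta\big[\nu_1(2E+\alpha_2-1)-\nu_2(2E-\alpha_1+1)-(z_1+z_2+2h)\Omega\big].\end{aligned}$$

Both brackets vanish identically, because $E(z_1-z_2)=z_1+z_2$. So $X=1+\eta\Omega$ by Proposition 1. Exchanging the two solutions gives $X'=1+(\eta-1)\Omega/(\alpha_1\alpha_2)$. Consequently

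$$X-\alpha_1\alpha_2X'=E(\alpha_1-\alpha_2),\qquad X'-1=\frac{u'(X-1)}{u\,\alpha_1\alpha_2}. \tag{19}$$

Set $\chi=\varphi'/(\alpha\varphi)=1+O(\zeta)$ and $\Lambda=u'\tau'^2/(u\tau^2)$. The second equation of (19) becomes

$$\tau'\tau'_{12}-\tau_1'\tau_2'=\Lambda\chi_1\chi_2\,(\tau\tau_{12}-\tau_1\tau_2).$$

Both bilinear expressions change sign under $\mathbf t\to\mathbf t-2[\zeta_2]$, $z_2\to-z_2$. Hence

$$\Lambda^{[2]}\chi_1^{[2]}\chi^{[2]}(-z_2)=\Lambda\chi_1\chi_2.$$

Dividing this equation by its value at $\zeta_1=0$ shows that $\chi$ has constant coefficients. Then $\Lambda^{[2]}/\Lambda=\chi(z_2)/\chi(-z_2)$, so $\Lambda$ is trivial.

Multiply $\tau'$ by $\Lambda^{-1/2}$. Now $\Lambda=1$, and $\chi$ is even. At $z_2=-z_1$ we have $E=0$ and $X=1/(\varphi_1\varphi_2)$, so the first equation of (19) gives $\chi(z)\chi(-z)=1$. Hence $\chi=1$, and (19) reads

$$\tau'\tau_{12}-\tau\tau'_{12}=E(\tau_1'\tau_2-\tau_2'\tau_1),\qquad \tau\tau_{12}-\tau_1\tau_2=\tau'\tau_{12}'-\tau_1'\tau_2'.$$

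These are equations (7) for $P=(\tau+\tau')/2$ and $Q=(\tau-\tau')/2$. Both $P$ and $Q$ are nonzero because $u\ne u'$. This is family 2.

**Case 4. $H\ne0$, $\delta\ne0$ and $\varepsilon\ne0$.** We show that this case is empty. Put

$$Z=\delta^2/4,\qquad \omega=\delta_x/\delta,\qquad \beta=D/\delta,\qquad q=\beta+\omega.$$

Then

$$Z_x=2\omega Z,\qquad \beta_x=\beta(\mu-\omega)+U,\qquad U_x=\mu U+Z\beta.$$

Since $s-\mu d/e=z+O(\zeta)$, equation (17) gives $\varepsilon=\delta q\zeta-(\delta q)_x\zeta^2+\cdots$. It also shows that $q=0$ would force $\varepsilon=0$. Thus $q\ne0$.

Write $\sigma=s-z=\mu+\sigma_{(1)}\zeta+\sigma_{(2)}\zeta^2+\cdots$. The bracket in (18) vanishes. By (13) and (16), this is equivalent to

$$\sigma_x+\mu(1+\zeta\sigma)(\sigma+D/e)=\delta d/4. \tag{20}$$

The expansions needed in (20) follow from (13), (16) and (17):

$$\sigma_{(1)}=-\mu_x-U,\qquad \sigma_{(2)}=-\sigma_{(1)x}-\mu\sigma_{(1)}+Zq,$$

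$$d=\delta+\delta(\mu-\omega)\zeta-\big(\delta(\mu-\omega)\big)_x\zeta^2+\cdots,$$

$$D/e=\beta\big[1+q\zeta+(q^2-q_x-q\omega)\zeta^2+\cdots\big].$$

At order $\zeta^0$, equation (20) is

$$\mu_x=Z-\mu(\mu+\beta). \tag{21}$$

At order $\zeta$ it is

$$\sigma_{(1)x}+\mu\big[\sigma_{(1)}+\beta q+\mu(\mu+\beta)\big]=Z(\mu-\omega).$$

This gives $\sigma_{(2)}=\mu\beta q+\mu^2(\mu+\beta)+Z(q-\mu+\omega)$. After substitution of $\sigma_{(1)}$ and (21), it also reduces to

$$\omega Z+\mu U=0. \tag{22}$$

Put $I=Zq=Z\beta-\mu U$ and $\xi=Z+U$. Equations (21) and (22) imply

$$I_x=0,\qquad \xi_x=I\ne0.$$

In particular $q_x=-2\omega q$. At order $\zeta^2$, the terms with $\omega_x$ cancel and (20) becomes

$$\mu_x(\beta q+\mu^2+\mu\beta)+(\omega-\mu)(\omega Z+\mu U)+\mu\beta(q+\mu)(\mu-\omega)+\mu\sigma_{(2)}+\mu\beta q(\mu+\beta)=0.$$

By (21) and (22), this is $q$ times the equation

$$Z(\beta+2\mu)+\mu\beta(\mu-\omega)=0. \tag{23}$$

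Let $\mathbb F$ be the kernel of $\partial_x$ in $\mathbb K$. Then $\xi$ is transcendental over $\mathbb F$. We claim that $\mu$ and $Z$ are algebraic over $\mathbb F(\xi)$.

Substitute $\omega=\mu(1-\xi/Z)$ and $\beta=I/Z-\omega$. This gives

$$Z_x=2\mu(Z-\xi),\qquad \mu_x=Z-\mu(I+\mu\xi)/Z,$$

and turns (23) into

$$f\equiv\mu^3\xi^2+\mu(Z^2+I\mu-\mu^2Z)\,\xi+Z^2(I+\mu Z)=0.$$

As a polynomial in $\xi$, $f$ has coprime coefficients. Its discriminant is $\mu^2(M^2-8\mu^2Z^3)$, where $M=Z^2-I\mu+\mu^2Z$. If $M^2-8\mu^2Z^3$ were a square $N^2$, then $M\pm N$ would both be monomials. This is impossible, because $M$ has three terms. So $f$ is irreducible.

The polynomial $\dot f=Z(If_\xi+\mu_xf_\mu+Z_xf_Z)$ also vanishes on our solution. On the curve $\xi=0$, $\mu=-I/Z$, we have $f=0$ but

$$\dot f=Z^5+2I^2Z^2+2I^4/Z\not\equiv0.$$

Therefore $f$ and $\dot f$ are coprime in $\mathbb F(\xi)[\mu,Z]$, and the claim follows.

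Expand all quantities in Puiseux series at $\xi=\infty$, where $\partial_x=I\partial_\xi$. The quantities $2\omega$ and $2\mu$ are the logarithmic derivatives of the nonzero algebraic functions $Z$ and $uu'=U^2-Z\beta^2$. Hence both are $O(\xi^{-1})$.

Then (21) gives $\mu\beta=Z+O(\xi^{-2})$, and (23) gives

$$I=Z(\beta+\omega)=Z(2\omega-3\mu)+O(\xi^{-3}).$$

Since $I\neq0$, it follows that $1/Z=O(\xi^{-1})$. But then $\beta=I/Z-\omega=O(\xi^{-1})$, and so $Z=\mu\beta+O(\xi^{-2})=O(\xi^{-2})$. This contradiction excludes Case 4 and completes the proof of Proposition 5. ∎

### 4.3 Superpositions of three or more solutions

The answer to the question of [2] depends on whether the partial sums must also be solutions.

**Proposition 6.** There are no three nontrivial BKP tau functions whose three pairwise products and triple product are all BKP tau functions.

**Proof.** Applying (9) to the three pairs gives $G=0$, and hence $g=0$, for each factor. For the product $\tau\tau'$ of two of them, (10) yields

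$$(v+v')_x+(v+v')^2+z(v+v')+u+u'=2vv'\neq0.$$

So $\tau\tau'$ is nontrivial and its $g$ is not zero. By (9), it is not superposable with the third factor. ∎

Without the condition on all partial sums, longer superpositions exist.

**Example 2.** *A regular superposition of three solutions.* In Example 1 take $N=2$ and $\gamma^2=C\equiv C_{12}$. Then $\tau^+$ factors. After a change of phases, we find that

$$w=2\big(\ln(1+CY_1)\big)_x+2\big(\ln(1+CY_2)\big)_x+2\big(\ln(1+Y_1+Y_2+C^2Y_1Y_2)\big)_x$$

solves the whole hierarchy, as does each of its three terms. All four solutions are real and nonsingular.

**Example 3.** *Three and four KdV solutions.* The factors of $1-Y_1^2=(1+Y_1)(1-Y_1)$ lie in $\mathcal K_0$, while the product lies in $\mathcal K_\rho$ with $\rho=-k_1^2$. The product is therefore superposable with any $\tau'\in\mathcal K_{k_1^2}$, which gives a sum of three KdV solutions. Taking $\tau'=1-Y_2^2$ with $k_2=ik_1$ gives a complex sum of four.

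## 5. Linear superpositions of the dispersionless PBKP hierarchy

For $\mathcal F\in\mathbb C[[\mathbf t]]$, put

$$\nabla_i=-2\sum_{n\ \mathrm{odd}}\frac{\zeta_i^n}{n}\partial_{t_n},\qquad v_i=\nabla_i\mathcal F_x,\qquad X=\exp(\nabla_1\nabla_2\mathcal F),\qquad w=2\mathcal F_x.$$

The dispersionless hierarchy, in Hirota form, is equation (4) without the term $X_x$ [10]. Trivial solutions are now those affine in $\mathbf t$.

**Proposition 7.** Let $\mathcal F,\mathcal F'$ be nontrivial solutions. Then $\mathcal F+\mathcal F'$ is a solution if and only if one of the following holds.

1. For some $\rho\in\mathbb C$, we have $v^2+(z-\rho\zeta)v+u=0$ and $v'^2+(z+\rho\zeta)v'+u'=0$. These are the dispersionless KdV reductions, with $w_y=3w_x^2+3\rho w_x$ and $w'_y=3w_x'^2-3\rho w'_x$.
2. Up to affine terms, $\mathcal F$ and $\mathcal F'$ are the logarithms of the two factors in Proposition 4.

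**Proof.** The derivation of (9) is unchanged and is now reversible. So is the proof that $uu'\ne0$. The first equation of (10) and equation (11) hold with the derivatives $v_x$ and $G_x$ removed. In particular, $g=\rho\zeta$ implies $G=\rho\zeta_1\zeta_2$. Together with Proposition 4, this proves sufficiency.

For necessity, (11) gives $G_{(3)}=b(zg-\rho)$. Hence (9) implies

$$(b-b')(zg-\rho)=0.$$

Suppose first that $g=\rho\zeta$. Then $\lambda=z-\rho\zeta=-v-u/v$ and $X=(u+v_1v_2)/(u-v_1v_2)$. Apply $\nabla_2$ to $\lambda_1$, using $\nabla_2v_1=(\ln X)_x$ and $\nabla_2u=2v_{2x}$. We obtain

$$\nabla_2\lambda_1=\frac{2v_2(u\lambda_{1x}-v_1v_2\lambda_{2x})}{u^2-v_1^2v_2^2},\qquad\text{that is,}\qquad \nabla_2\rho=\frac{2v_2(u-z_1\zeta_2v_1v_2)}{u^2-v_1^2v_2^2}\,\rho_x.$$

The left side of the last equation does not depend on $z_1$. On the right, the coefficient of $\zeta_2^3$ depends on $z_1$ through $-2\rho\rho_x\zeta_1v_1$. Hence $\rho_x=0$, and then $\nabla_2\rho=0$. This is alternative 1.

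Suppose next that $b=b'$. Since $g=z+v-b$, the condition $g+g'=0$ gives $z=b+U/b$. With $\kappa=-D/2$, we have $g=\kappa/b$, and the series $p=z+v$ and $p'=z+v'$ equal $b\pm\kappa/b$. If $\kappa=0$, we are in the first case.

Let $\kappa\neq0$. The coefficient of $\zeta_2^3$ in $\nabla_2v_1=(\ln X)_x$ is $p_y=(p^3+3up)_x$, and the same equation holds for $p'$. The sum of the two equations gives $b_y=6Ub_x$. Their difference then gives

$$\big[\kappa_y-3(U\kappa)_x\big]b^2-3\kappa^2\kappa_x=-3\kappa U_x\,\frac{Ub^2-\kappa^2}{b^2-U}.$$

Since $b$ is transcendental over $\mathbb K$, the residue at $b^2=U$ must vanish. As $U^2-\kappa^2=uu'\ne0$, we get $U_x=0$, and then $\kappa_x=0$. Thus $v_x=0$, so $X_x=0$ and $\nabla_2v_1=0$. The same holds for $v'$. This is alternative 2. ∎

## 6. Conclusions and discussions

We have found all pairs of BKP tau functions whose product is a BKP tau function. Apart from a two-parameter family of constant backgrounds, every such pair comes either from two independent KdV solutions, as in [2], or from one mKdV solution. The second mechanism links the two terms by the Moutard relation (8), which is why a search among unrelated decomposition solutions could not find it. It has no counterpart in the dispersionless hierarchy.

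The classification concerns the whole hierarchy and sums whose terms are themselves solutions. It does not cover pairs that solve only equation (1), or combinations of non-solutions such as those in [3,4]. Nor does it cover sums whose tau function differs from $\tau\tau'$ by a nontrivial factor independent of $x$. Combinations $c_1w+c_2w'$ with arbitrary weights also remain to be classified, as do the longer superpositions whose existence is shown by Examples 2 and 3.
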